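\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathcal W}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Complex convexity via rank one subgroups]
{The refined complex convexity theorem via rank one subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the complex convexity theorem in the sharp form due
to Kr\"otz and Otto, based on a single formula for a first derivative.
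\end{abstract}
\maketitle

\section{Introduction}

Consider a connected semisimple Lie group with Iwasawa decomposition $G=NAK$
and Weyl group $\W$. If the eigenvalues of $\ad X$ for some
$X\in\fa={\rm Lie}(A)$ have modulus less than $\pi/2$, then $K\exp(iX)$ lies
in $N_\C A_\C K_\C$, and the logarithm of the middle projection $\tilde a$
continues holomorphically to this set. The subject of this note is the
identity
\begin{equation}\label{main}
\Im\log\tilde a(K\exp(iX))=\conv(\W.X)\ .
\end{equation}
Gindikin and Kr\"otz \cite{GK} proved that the left side is contained in the
right side. Equality is due to Kr\"otz and Otto \cite{KO2}. For complex
groups they construct a Hamiltonian manifold inside a Poisson Lie group and
apply the theorem of Atiyah and Guillemin--Sternberg \cite{A,GS}. For the
other groups they also need their convexity theorem for Lagrangian
submanifolds \cite{KO1}.

We prove both inclusions for all groups at once, and we quote no convexity
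theorem. Apart from the facts that make the left side of \eqref{main} well
defined, only textbook structure theory is used.

Here is the idea. Let $L\subseteq G$ be the rank one Levi subgroup of a simple
root $\alpha$. Differentiation shows that $\Im\log\tilde a$ maps each
$L$-orbit onto a segment. Over an end point of the segment the derivative
vanishes, which says that the Levi part of the $N_\C$-component is real. We
can therefore cancel that part within $L$ and then apply the reflection
$s_\alpha$. So the segment is symmetric under $s_\alpha$, and such segments
suffice to fill the convex hull.

Filling the convex hull by rank one steps is an idea from Kostant's proof of
his real convexity theorem \cite{Ko}; see \cite{ZK} for a recent development
of his method. The derivative formula, and the link between critical points
and reality of the $N_\C$-component, come from \cite{GK}. The new step is the
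end point argument of Lemma \ref{segment}. It makes Kostant's scheme available
in the complex domain and requires no explicit formula in rank one.

\section{Notation and preliminary facts}

This section defines the map in \eqref{main} and computes its derivative. Our
reference for structure theory is \cite{Kn}.

\subsection{The middle projection on the crown}
Let $\fg=\fk+\fp$ be a Cartan decomposition of a real semisimple Lie algebra,
with Cartan involution $\theta$ and Killing form $\kappa$. Both are extended
complex linearly to $\fg_\C$, and $\Im$ refers to $\fg_\C=\fg+i\fg$. Choose a
maximal abelian subspace $\fa\subseteq\fp$, with roots $\Sigma$, root spaces
$\fg^\beta$ and Weyl group $\W$. Fix positive roots $\Sigma^+$ with simple
roots $\Pi$, and put $\fn=\bigoplus_{\beta\in\Sigma^+}\fg^\beta$. For
$\alpha\in\Pi$ define $H_\alpha\in\fa$ by $\kappa(H_\alpha,H)=\alpha(H)$,
$H\in\fa$, and let $s_\alpha\in\W$ be the reflection along $H_\alpha$.

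As in \cite{KO2}, the groups $G,K,A,N$ and $K_\C,A_\C,N_\C$ are taken to be
analytic subgroups of the simply connected group $G_\C$. With $x_0$ the base
point of $G_\C/K_\C$, put
\[
\Omega=\{X\in\fa:\ |\beta(X)|<\tfrac{\pi}{2}\ \text{ for all }\beta\in\Sigma\},
\qquad \Xi=G\exp(i\Omega).x_0\ .
\]
The set $\Omega$ is convex and $\W$-invariant. The formulation of \eqref{main}
rests on two known facts: the crown $\Xi$ is open and contractible \cite{AG},
and it is contained in the open orbit $N_\C A_\C.x_0$ \cite{H,M}.

If $n\in N_\C$, $a\in A_\C$ and $na\in K_\C$, then $\theta(n)=na^2$, which
forces $n={\bf 1}$ and $a^2={\bf 1}$. Hence $(n,Z)\mapsto n\exp(Z).x_0$ is a
holomorphic covering of $N_\C A_\C.x_0$ by $N_\C\times\fa_\C$, and
\begin{equation}\label{lattice}
n\exp(Z).x_0=n'\exp(Z').x_0\quad\Longrightarrow\quad
\beta(Z-Z')\in\pi i\Z\ \text{ for all }\beta\in\Sigma\ .
\end{equation}
Since $\Xi$ is simply connected, there are unique holomorphic maps
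$\tilde n:\Xi\to N_\C$ and $\log\tilde a:\Xi\to\fa_\C$ with
\[
z=\tilde n(z)\exp(\log\tilde a(z)).x_0,\qquad \log\tilde a(x_0)=0\ .
\]
For a group element $g$ with $g.x_0\in\Xi$, we read $\log\tilde a(g)$ as
$\log\tilde a(g.x_0)$. Set
\[
\Phi=\Im\log\tilde a:\Xi\to\fa\ .
\]
The ambiguity in \eqref{lattice} is discrete, while $\Omega$ and $NA$ are
connected. Therefore
\begin{equation}\label{basic}
\Phi(\exp(iY).x_0)=Y\quad(Y\in\Omega),\qquad
\Phi(b.z)=\Phi(z)\quad(b\in NA,\ z\in\Xi)\ .
\end{equation}
In particular, for $X\in\Omega$ the left side of \eqref{main} is the compact
set
\begin{equation}\label{PX}
P_X:=\Phi(K\exp(iX).x_0)=\Phi(G\exp(iX).x_0)\ ,
\end{equation}
and $X\in P_X$.

\subsection{The derivative of $\Phi$}
The following formula is taken from \cite[Sect.~2]{GK}. We include the proof.

\begin{lemma}\label{derivative}
For $z\in\Xi$, $H\in\fa$ and $U\in\fg$ one has
\[
\frac{d}{dt}\Big|_{t=0}\kappa\big(H,\Phi(\exp(tU).z)\big)
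=\kappa\big(\Im\Ad(\tilde n(z))H,\,U\big)\ .
\]
\end{lemma}

\begin{proof}
Put $b=\tilde n(z)\exp(\log\tilde a(z))$ and $U'=\Ad(b)^{-1}U$, so that
$\exp(tU).z=b\exp(tU').x_0$. As $A_\C$ normalizes $N_\C$, for small $t$ we get
\[
\log\tilde a(\exp(tU).z)=\log\tilde a(z)+\log\tilde a(\exp(tU').x_0)\ .
\]
The derivative at $t=0$ is the projection of $U'$ to $\fa_\C$ along
$\fn_\C+\fk_\C$. Because $H$ is orthogonal to $\fn_\C+\fk_\C$, pairing with
$H$ gives $\kappa(H,U')=\kappa(\Ad(\tilde n(z))H,U)$. Now take imaginary
parts.
\end{proof}

\section{The image lies in the convex hull}

Like Gindikin and Kr\"otz, we maximize a regular linear form on $P_X$. We
shorten their determination of the critical points by an eigenvalue argument
of the kind found in \cite{AG,M}. It applies to singular $X$ as well.

\begin{prop}\label{upper}
For $X\in\Omega$ one has $P_X\subseteq\conv(\W.X)$.
\end{prop}

\begin{proof}
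Regular elements are dense in $\fa$. So it is enough to show that, for regular
$H\in\fa$, the maximum of $\kappa(H,\cdot)$ on $P_X$ is attained in $\W.X$.
Let it be attained at $\Phi(z)$, where $z=\exp(iY).x_0$ and $Y\in\Ad(K)X$. By
\eqref{PX} this is a maximum over the whole orbit $G.z$. Lemma
\ref{derivative} then shows that
\[
V=\Ad(\tilde n(z))H
\]
is real. Write $V=V_\fk+V_\fp$ with $V_\fk\in\fk$ and $V_\fp\in\fp$.

From $\exp(iY)\in\tilde n(z)A_\C K_\C$ we get
$e^{-i\ad Y}V\in\Ad(K_\C)H\subseteq\fp_\C$. The $\fk_\C$-component of this
vector is thus zero:
\[
\cos(\ad Y)V_\fk-i\sin(\ad Y)V_\fp=0\ .
\]
The first term is real and the second is imaginary, so both vanish. As $\ad Y$
is diagonalizable with real eigenvalues of modulus less than $\pi/2$, we
obtain $V_\fk=0$ and $[Y,V]=0$. Now $V-H\in\fn\cap\fp=\{0\}$, so $Y$ commutes
with the regular element $H$. Hence $Y\in\fa\cap\Ad(K)X=\W.X$, and
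$\Phi(z)=Y$ by \eqref{basic}.
\end{proof}

It follows that $\Phi(\Xi)\subseteq\Omega$. The values of a root at two points
of $\Omega$ differ by less than $\pi$. So \eqref{lattice} gives, for
$z\in\Xi$ and $Z\in\fa_\C$,
\begin{equation}\label{branch}
z\in N_\C\exp(Z).x_0\ \text{ and }\ \Im Z\in\Omega
\quad\Longrightarrow\quad \Phi(z)=\Im Z\ .
\end{equation}

\section{The image fills the convex hull}

We first show that $P_X$ contains, with each of its points $Y$, the segments
$[Y,s_\alpha Y]$ for $\alpha\in\Pi$. An elementary lemma on root systems then
yields the theorem.

\subsection{Orbits of rank one subgroups}
Fix $\alpha\in\Pi$. The corresponding standard parabolic subalgebra has Levi
part and nilradical
\[
\fl=\fz_\fg(\fa)\oplus\bigoplus_{j=\pm1,\pm2}\fg^{j\alpha},\qquad
\fn'=\bigoplus_{\beta\in\Sigma^+\setminus\{\alpha,2\alpha\}}\fg^\beta\ ,
\]
where $\fg^{\pm2\alpha}$ may be zero. Note that $\theta\fl=\fl$ and
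$\kappa(\fl,\fn')=\{0\}$. Let $L$ and $N'_\C$ be the analytic subgroups for
$\fl$ and $\fn'_\C$. We recall that $L$ and $N_\C$ normalize $N'_\C$, that
\[
N_\C=N'_\C\exp(\fg^\alpha_\C+\fg^{2\alpha}_\C),\qquad
L=(L\cap N)A(L\cap K)\ ,
\]
and that $s_\alpha$ has a representative $w\in L\cap K$.

\begin{lemma}\label{segment}
For every $z\in\Xi$ the set $I=\Phi(L.z)$ is a compact segment, possibly a
point, and $s_\alpha I\subseteq I$.
\end{lemma}

\begin{proof}
For $y\in L.z$ put $Z=\log\tilde a(y)$ and write
\[
\tilde n(y)=n'\exp(E_1+E_2),\qquad n'\in N'_\C,\quad
E_j\in\fg_\C^{j\alpha}\ .
\]
Since $3\alpha$ is not a root, $E_1$ and $E_2$ commute. Thus
\[
\Ad(\tilde n(y))H\in H-\alpha(H)(E_1+2E_2)+\fn'_\C\qquad(H\in\fa)\ .
\]
With $E=\Im(E_1+2E_2)\in\fl$, Lemma \ref{derivative} becomes
\begin{equation}\label{rankone}
\frac{d}{dt}\Big|_{t=0}\Phi(\exp(tU).y)=-\kappa(E,U)\,H_\alpha
\qquad(U\in\fl)\ .
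\end{equation}
As $L$ is connected, $I$ is a connected subset of a line parallel to
$H_\alpha$. It equals $\Phi((L\cap K).z)$ by \eqref{basic}, so it is a compact
segment.

Now choose $y$ such that $\Phi(y)$ is an end point of $I$. Then
\eqref{rankone} vanishes for all $U\in\fl$. Taking $U=\theta E$ gives $E=0$,
because $\kappa(\cdot,\theta\,\cdot)$ is negative definite on $\fg$. So $E_1$
and $E_2$ are real, and $g=w\exp(-E_1-E_2)$ belongs to $L$. We have
\[
g.y=(gn'g^{-1})\,w\exp(Z).x_0\in N'_\C\exp(s_\alpha Z).x_0\ .
\]
Since $\Im s_\alpha Z=s_\alpha\Phi(y)\in\Omega$, \eqref{branch} gives
$s_\alpha\Phi(y)=\Phi(g.y)\in I$. Thus $s_\alpha$ maps both end points of $I$,
and hence all of $I$, into $I$.
\end{proof}

\subsection{From segments to the convex hull}
The next lemma is a form of the reduction used by Kostant \cite{Ko}. For the
symmetric group it goes back to Hardy, Littlewood and P\'olya \cite{HLP}.

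\begin{lemma}\label{fill}
Let $P\subseteq\fa$ be compact, and suppose that $[Y,s_\alpha Y]\subseteq P$
for all $Y\in P$ and $\alpha\in\Pi$. Then $\conv(\W.X)\subseteq P$ for every
$X\in P$.
\end{lemma}

\begin{proof}
Let $Z\in\conv(\W.X)$. The simple reflections generate $\W$, so $P$ is
$\W$-invariant, and we may take $X$ and $Z$ to be dominant. Let $C$ be the
closed convex cone spanned by the basis $(H_\alpha)_{\alpha\in\Pi}$ of $\fa$.
Dominance of $X$ gives $X-\W.X\subseteq C$, whence $X\in Z+C$. In the non-empty
compact set $P\cap(Z+C)$ choose
\[
Y=Z+\sum_{\alpha\in\Pi}c_\alpha H_\alpha
\]
with $\sum c_\alpha$ minimal. If $Y\neq Z$, then
$0<\kappa(Y-Z,Y-Z)=\sum c_\alpha\,\alpha(Y-Z)$. So some $\alpha\in\Pi$
satisfies $c_\alpha>0$ and $\alpha(Y)>\alpha(Z)\geq0$. For small
$\varepsilon>0$ the point $Y-\varepsilon H_\alpha$ then lies both in
$[Y,s_\alpha Y]\subseteq P$ and in $Z+C$. This contradicts minimality. Hence
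$Z=Y\in P$.
\end{proof}

\subsection{Proof of the complex convexity theorem}
We can now establish \eqref{main}. Complex groups, regarded as real ones, are
included, so the statement covers both Theorem 3.5 and Theorem 4.3 of
\cite{KO2}.

\begin{theorem}
Let $G$ be a connected semisimple Lie group. For every $X\in\Omega$,
\[
\Im\log\tilde a(K\exp(iX))=\conv(\W.X)\ .
\]
\end{theorem}

\begin{proof}
The left side is $P_X$, and Proposition \ref{upper} gives one inclusion. Let
$Y=\Phi(z)$ with $z\in G\exp(iX).x_0$, and let $\alpha\in\Pi$. By Lemma
\ref{segment} and \eqref{PX},
\[
[Y,s_\alpha Y]\subseteq\Phi(L.z)\subseteq P_X\ .
\]
Since $P_X$ is compact and contains $X$, Lemma \ref{fill} gives the other
inclusion.
\end{proof}

\end{document}
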